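\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\oo}{\mathcal{O}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\Sb}{\mathbb{S}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\uu}{\mathfrak{u}}
\newcommand{\UU}{\mathrm{U}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\BK}{\mathrm{BK}}
\newcommand{\can}{\mathrm{can}}
\newcommand{\Sel}{H^1_{\FF_{\BK}^*}(k,T^*)}
\newcommand{\locs}{\mathrm{loc}_p^s}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Fitt}{Fitt}
\DeclareMathOperator{\Cor}{Cor}
\DeclareMathOperator{\res}{res}
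\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\cay}{cay}
\DeclareMathOperator{\inv}{inv}

\numberwithin{equation}{section}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{define}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title{On Euler systems of rank $r$ over small abelian extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An Euler system of rank $r$ bounds the Bloch--Kato Selmer group by the index of its initial term. The known proofs use classes over cyclic extensions of unbounded degree. For a large class of Galois representations, we show that only the order of the auxiliary Galois groups matters. In particular, the full bound holds for Euler systems defined only over extensions of exponent $p$. With $\ZZ_p$-coefficients, one class over one suitable extension, with any prescribed abelian $p$-group $G$ as its Galois group, gives the bound modulo $|G|$, and this modulus is optimal.
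\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $p$ be an odd prime, $k$ a number field, and $\oo$ the ring of integers of a finite extension $\Phi$ of $\QQ_p$. Let $T$ be a free $\oo$-module of finite rank with a continuous, finitely ramified action of $G_k$. When $T$ comes from a motive, the conjecture of Bloch and Kato \cite{bk} relates the Selmer group of its Cartier dual $T^*$ to an $L$-value. Following Perrin-Riou \cite{pr}, one expects this $L$-value to be carried by the initial term $c_k$ of an Euler system of a certain rank $r$. B\"uy\"ukboduk \cite[Theorem A]{buy} proved that
\begin{equation}\label{eq:bound}
\#\Sel\ \le\ [\wedge^r H^1_s(k_p,T):\oo\cdot\locs(c_k)]
\end{equation}
for every Euler system of rank $r$. He assumes that $k$ is totally real, that the hypotheses of Mazur and Rubin \cite{mr04} hold, and that $T$ satisfies several conditions at $p$.

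Later work has gone in two directions.
\begin{itemize}
\item[(i)] Mazur and Rubin \cite{mr16}, Burns, Sakamoto and Sano \cite{bs,bss}, and Bullach and Burns \cite{bb} developed Kolyvagin systems of higher rank. These control Fitting ideals and determinants over Gorenstein rings. Sakamoto and Kurihara \cite{sk} determined the module of all Euler systems of rank $r$, under mild hypotheses.
\item[(ii)] Xu \cite{xu} removed the big image hypothesis from the bound on the cyclotomic $\mu$-invariant. His work builds on that of Fan and Wan and on \cite{op}; see \cite[\S1.7]{xu}.
\end{itemize}

All these arguments use auxiliary cyclic extensions of unbounded degree. The reason is visible in Kolyvagin's construction. Over a field with Galois group $(\ZZ/p^m)^s$ it produces classes modulo $p^m$, however large $s$ may be. In this article we show that the relevant quantity is the \emph{order} of the Galois group, and we determine exactly how much a given group can detect. There are three steps.
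\begin{enumerate}
\item We use extensions $K/k$ that ramify only at primes whose Euler factor is a unit. The Selmer group over $K$ is then the kernel of a matrix over $\oo[\Gal(K/k)]$ that lifts a fixed matrix over $\oo$. Global duality constrains the lift, and we encode it by a unitary matrix (\S\ref{ss:unitary}).
\item The Chebotarev theorem controls this matrix to first order in each ramified prime (\S\ref{ss:prime}). When the exponent of the group is small, the terms of higher order cannot be neglected. We handle them by averaging over the subfields of one large extension, and find that every unitary matrix occurs modulo any power of $p$ (\S\ref{ss:hom}).
\item We choose the matrix so that corestrictions of classes of rank $r$ are forced to be highly divisible (\S\ref{sec:app}).
\end{enumerate}

The closest earlier result is \cite[Theorem II]{xu}. It determines the index of norms from suitable \emph{cyclic} extensions, in cyclotomic Iwasawa cohomology localized at the uniformizer of $\oo$. Our Theorem B has the same shape, but it concerns the Selmer group over $k$ and all abelian $p$-groups. Invertible Euler factors, and the calculation with cochains and commutators in \S\ref{ss:prime}, also appear in \cite[\S4]{xu}, where that calculation is credited to Fan--Wan and \cite{op}. Gras \cite{gras} had earlier related norm indices of units in cyclic extensions to the main conjecture. The repeated differences of twists in \S\ref{ss:hom} are in the spirit of Smith \cite{smith}, and the estimate used there is Weyl differencing.

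\subsection{Notation and Hypotheses}\label{ss:notation}

Let $\mm$ be the maximal ideal of $\oo$ and $\mathbb F$ its residue field. Put $\overline T=T/\mm T$, $T^{\mathcal D}=\Hom_\oo(T,\oo)(1)$ and $T^*=T^{\mathcal D}\otimes\Phi/\oo$. Fix a finite set $S$ of places containing those above $p\infty$ and those where $T$ ramifies. Put
$$d=[k:\QQ]\rk T,\qquad d_+=\sum_{v\mid\infty}\rk H^0(k_v,T),\qquad r=d-d_+.$$
We write $H^i(k_p,-)=\bigoplus_{v\mid p}H^i(k_v,-)$ and $H^1_s=H^1/H^1_f$. The Selmer structure $\FF_\BK$ has the Bloch--Kato condition $H^1_f$ at every prime, and $\FF_\can$ is obtained from it by dropping the conditions above $p$.

For $q\notin S$ put $P_q(x)=\det(1-\mathrm{Fr}_q^{-1}x\mid T^{\mathcal D})$. Let $\PP$ be the set of primes $q\notin S$ with $\mathbf Nq\equiv1\bmod p$ and $P_q(1)\in\oo^\times$. Any set of density zero may be removed from $\PP$ without affecting what follows.

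\begin{define}
An extension $K/k$ is \emph{admissible} if it lies in a compositum $K_1\cdots K_s$ of cyclic $p$-extensions of $k$ of the following kind. There are distinct primes $q_i\in\PP$ such that $K_i/k$ is totally ramified at $q_i$, unramified elsewhere, and completely split at $S$.
\end{define}

Let $K$ be admissible with Galois group $G$, and put $H_K=H^1_{\FF_\can}(K,T)$. Rubin's lattice \cite{ru96} is
$$\wedge_0^rH_K=\{c\in\Phi\otimes\wedge^r_{\oo[G]}H_K:\ (\phi_1\wedge\dots\wedge\phi_r)(c)\in\oo[G]\text{ for all }\phi_i\in\Hom_{\oo[G]}(H_K,\oo[G])\}.$$
Let $\Cor^r$ be the map induced by corestriction to $k$, and define the module of \emph{norms}
$$\NN_K=\Cor^r(\wedge^r_0H_K).$$
An Euler system of rank $r$ defined over $K$ provides $c_K\in\wedge_0^rH_K$ with $\Cor^r(c_K)=\prod_qP_q(1)\cdot c_k$, where $q$ runs over the primes ramified in $K$. Thus $c_k\in\NN_K$, and this is the only property of Euler systems that we use. The local conditions away from $p$ are automatic for systems that extend along the cyclotomic tower \cite[Appendix B.3]{ru00}.

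We keep the labels of \cite{buy} for the two hypotheses that we take from there.
\begin{itemize}
\item[(\textbf{H.1})] $\overline T$ is absolutely irreducible.
\item[(\textbf{H.3})] $H^1(\Gamma,\overline T)=H^1(\Gamma,T^*[\mm])=0$, where $\Gamma=\Gal(k(T,\mu_{p^\infty})/k)$.
\item[(\textbf{H.U})] (\emph{Unit Euler factors}) There is $\gamma\in G_{k(\mu_p)}$ such that $\gamma-1$ is invertible on $\overline T$.
\item[(\textbf{H.L})] (\emph{Local ranks}) $H^0(k_p,T)=H^0(k_p,T^{\mathcal D})=0$, $\rk H^1_f(k_p,T)=d_+$, and $r\ge1$.
\item[(\textbf{H.O})] (\emph{Coefficients}) $\Phi/\QQ_p$ is unramified, and $\mathbb F$ is generated by the traces of $G_k$ on $\overline T$.
\end{itemize}

\begin{rem}
Hypothesis \textbf{H.O} is empty if $\oo=\ZZ_p$, and is needed only for Theorem B. For $r\geq 1$, hypothesis \textbf{H.L} follows from the local hypotheses of \cite[Theorem A]{buy}, and it allows anomalous primes. We do not need an element $\tau$ with $T/(\tau-1)T$ of rank one, and $p=3$ is allowed.

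Suppose that an element of $G_{k(\mu_p)}$ acts on $\overline T$ as a scalar different from $1$. Its prime-to-$p$ part is central in $\Gamma$, so \textbf{H.3} and \textbf{H.U} both hold. For example, all five hypotheses hold for the Tate module of an abelian variety whose mod $p$ image is absolutely irreducible and contains $-1$.
\end{rem}

\subsection{Statements of the Main Results}

Assume \textbf{H.1}, \textbf{H.3}, \textbf{H.U} and \textbf{H.L}.

\begin{thma}
Let $\mathcal G$ be any infinite set of isomorphism classes of finite abelian $p$-groups. If $c_k\in\NN_K$ for every admissible $K$ with Galois group in $\mathcal G$, then \eqref{eq:bound} holds. In particular, \eqref{eq:bound} holds for Euler systems of rank $r$ that are defined only over the admissible extensions of exponent $p$.
\end{thma}

For a single group there is an exact answer. Let $X$ be the Pontryagin dual of $H^1_{\FF_\can^*}(k,T^*)$.

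\begin{thmb}
Assume also \textup{\textbf{H.O}}, and let $G\ne1$ be any finite abelian $p$-group. There are infinitely many admissible $K$ with Galois group $G$ such that every $c_k\in\NN_K$ satisfies
$$\min\{\#\Sel,\ \#(\oo/|G|\oo)\}\ \le\ [\wedge^r H^1_s(k_p,T):\oo\cdot\locs(c_k)].$$
If $X$ is finite, these fields can be chosen so that
$$[\wedge^rH_k:\NN_K]=\min\{\#X,\ \#(\oo/|G|\oo)\},$$
and no admissible extension with group $G$ gives a larger index.
\end{thmb}

It follows that \eqref{eq:bound} is \emph{equivalent} to a norm condition for a single group (Corollary~\ref{cor:equiv}).

The primes in $\PP$ are not the Kolyvagin primes used in \cite[\S3]{buy}. The Euler systems of \cite{pr,ru00}, and the conjectural ones of \cite[\S4.3]{buy}, have classes at primes of both kinds. Hypothesis \textbf{H.U} does not appear in \cite{buy}, but without it Euler systems of exponent $p$ can have an arbitrary initial term (Remark~\ref{rem:U}). Theorem B needs some restriction on $\oo$ (Remark~\ref{rem:O}), and we have not determined the weakest one. We have also not been able to remove \textbf{H.3}, which is not needed for the $\mu$-invariant in \cite{xu}.

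\section{Preliminaries: Selmer groups and auxiliary primes}

Hypotheses \textbf{H.1}, \textbf{H.3} and \textbf{H.U} are assumed from now on. We replace $\gamma$ by its prime-to-$p$ part. This does not change its eigenvalues on $\overline T$. Now $\gamma$ fixes $\mu_{p^\infty}$, and every continuous homomorphism from $\overline{\langle\gamma\rangle}$ to a $p$-group is trivial.

For a finite abelian $p$-group $\Delta$, let $I_\Delta\subset\ZZ_p[\Delta]$ be the augmentation ideal and $N_\Delta$ the sum of the elements of $\Delta$. We write $f(\chi)$ for the value of a group ring element at a character, so $f(1)$ is its augmentation.

\subsection{Selmer structures on $T$}

Let $\cA$ be the image of $\ZZ_p[G_k]$ in $\End(T\oplus T^{\mathcal D})$. The pairing of $T$ with $T^{\mathcal D}$ shows that $g^\dagger=\chi_{\mathrm{cyc}}(g)g^{-1}$ defines an involution of $\cA$, reversing products. We extend it to $\cA[\Delta]$ by inversion on $\Delta$. Given a finite $\cA[\Delta]$-module $A$ and a character $\psi:G_k\to\Delta$, let $A_\psi$ denote $A$ with $g\in G_k$ acting as $g\psi(g)$.

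A simple $\cA[\Delta]$-module has trivial $\Delta$-action, and is a direct summand of $\overline T$ or $T^*[\mm]$ as an $\mathbb F_p[G_k]$-module. Neither $\gamma$ nor $\mathrm{Fr}_q$, for $q\in\PP$, has a nonzero fixed vector on these modules. D\'evissage, local duality and the local Euler characteristic formula give
\begin{equation}\label{eq:acyclic}
H^0(k,A_\psi)=0,\qquad H^i(k_q,A_\psi)=0\quad(q\in\PP,\ i\ge0).
\end{equation}

Our arguments apply to any Selmer structure $\FF$ on $T$, with local conditions at $S$, such that all quotients $H^1(k_v,T)/H^1_\FF(k_v,T)$ are torsion-free and the core rank
$$r=\sum_{v\in S}\big(\rk H^1_\FF(k_v,T)-\rk H^0(k_v,T)\big)$$
is positive. Under \textbf{H.L}, the structure $\FF_\can$ is of this kind, with $r=d-d_+$. We work with a general $\FF$ except in \S\ref{ss:compare} and \S\ref{ss:BK}.

Since $S$ splits in an admissible $K$, the structure $\FF$ defines a Selmer group $H_K=H^1_\FF(K,T)$. Define $\NN_K$ as before, and let $X$ be the Pontryagin dual of $H^1_{\FF^*}(k,T^*)$. By \eqref{eq:acyclic}, $H_K$ is $\oo$-free and $H_k=H_K^G$. Every linear form on $H_k$ therefore extends to $H_K$, which gives $\NN_K\subset\wedge^rH_k$. Global duality gives $\rk H_k=r+\rk X$.

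\begin{prop}\label{prop:lower}
If $K$ is admissible with group $G$, then $(\Fitt(X)+|G|\oo)\wedge^rH_k\subset\NN_K$.
\end{prop}

\begin{proof}
A homomorphism $H_K\to\oo[G]$ maps $H_k$ into $\oo N_G$, and $N_G^r=|G|^{r-1}N_G$. So for $c\in\wedge^rH_k$ the element $|G|^{1-r}\res(c)$ lies in $\wedge_0^rH_K$. Its corestriction is $|G|c$.

The other inclusion is the determinantal construction of \cite{bs}. For $v\in S$, choose a perfect complex over $\oo$ mapping to $R\Gamma(k_v,T)$, with cohomology $H^0(k_v,T)$ and $H^1_\FF(k_v,T)$ in degrees $0$ and $1$. After tensoring with $\oo[G]$, these local conditions define a Selmer complex $C_K$ \cite{nek}. It is perfect over $\oo[G]$ and has $H^1(C_K)=H_K$. By \eqref{eq:acyclic}, $C_K\otimes^{\mathbf L}_{\oo[G]}\oo=C_k$.

By global duality, $C_k$ has cohomology only in degrees $1$ and $2$, and $H^2(C_k)$ has the same rank and Fitting ideal as $X$. As $H_k$ is free, $C_K$ is represented by a map $\oo[G]^{t+r}\to\oo[G]^t$. The vector of maximal minors of this map lies in $\wedge_0^r$ of its kernel \cite[Proposition 2.1]{sk}. Its augmentation generates $\Fitt(X)\wedge^rH_k$.
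\end{proof}

\subsection{Relaxing local conditions at auxiliary primes}\label{ss:aux}

Let $F_N$ be the field cut out by $\cA/p^N$ and $\mu_{p^N}$. By \textbf{H.3}, a nonzero class in the finite group $H^1(G_{k,S},\overline T\oplus T^*[\mm])$ remains nonzero over $F_N$. Fix an integer $n$ larger than the dimension of this group. By Chebotarev, there is a set $\Sigma$ of $n$ primes outside $S$, completely split in $F_N$, such that localization at $\Sigma$ is injective on this group. We say that $\Sigma$ has \emph{level $N$}.

Suppose that $\psi:G_k\to\Delta$ has admissible fixed field and is trivial at the primes of $\Sigma$. For a finite $\cA[\Delta]$-module $A$ killed by $p^N$, let $W_\psi(A)$ be the group of classes in $H^1(k,A_\psi)$ that are unramified outside $S\cup\Sigma$. By \eqref{eq:acyclic}, allowing ramification at primes of $\PP$ does not change this group, and $W_\psi$ is left exact.

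Evaluation at a Frobenius element and at a generator of tame inertia identifies
$$\bigoplus_{v\in\Sigma}H^1(k_v,A)=A^n\oplus A^n=A^{2n}.$$
Let $\partial:A^{2n}\to A^n$ be the projection to the inertia coordinates. Then
\begin{equation}\label{eq:inj}
W_\psi(A)\longrightarrow A^{2n}\quad\text{is injective.}
\end{equation}
Indeed, the kernel is left exact in $A$ and vanishes on simple modules.

Fix a generator of $\ZZ_p(1)$, so that the Cartier dual of $A$ is $A^*=\Hom(A,\ZZ/p^N)$, with $\cA[\Delta]$ acting through $\dagger$. We normalize the inertia generators so that the sum of the Tate pairings at $\Sigma$ is
\begin{equation}\label{eq:symp}
\langle a,b\rangle_\Sigma=\sum_{i=1}^n\big(\langle a_i,b_{n+i}\rangle-\langle a_{n+i},b_i\rangle\big).
\end{equation}

Put $\TT=T^{2n}$, $Q=T^n$ and $h=\rk Q$.

\begin{lemma}\label{lem:model}
There are a direct summand $\Sb\subset\TT$ of rank $h+r$ and an exact sequence
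$$0\longrightarrow H_k\stackrel{\iota}{\longrightarrow}\Sb\stackrel{\partial}{\longrightarrow}Q\longrightarrow X\longrightarrow0$$
with the following property. For every $N$ there is a set $\Sigma$ of level $N$ for which localization at $\Sigma$ agrees with $\iota$ modulo $p^N$, and identifies the relaxed Selmer group $H^1_{\FF^\Sigma}(k,T/p^N)$ with $\Sb/p^N$.
\end{lemma}

\begin{proof}
Take any $\Sigma$ of level $N$, and let $p^N\in\mm^i$. The Selmer group dual to $H^1_{\FF^\Sigma}(k,T/\mm^i)$ vanishes by \eqref{eq:inj}. The Greenberg--Wiles formula \cite[(8.7.9)]{nsw} then shows that $H^1_{\FF^\Sigma}(k,T/\mm^i)$ has length
$$\sum_{v\in S\cup\Sigma}\big(\operatorname{length}H^1_{\FF^\Sigma}(k_v,T/\mm^i)-\operatorname{length}H^0(k_v,T/\mm^i)\big)=i(h+r).$$
Its $\mm$-torsion is $H^1_{\FF^\Sigma}(k,\overline T)$, by \eqref{eq:acyclic} and because the local quotients are torsion-free (see \cite[Lemmas 3.5.4 and 3.7.1]{mr04}). Hence $H^1_{\FF^\Sigma}(k,T/p^N)$ is free of rank $h+r$ over $\oo/p^N$, and it is the reduction of a summand $\Sb_N$ of $\TT$. By global duality, the cokernel of $\partial$ on it is dual to
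$$H^1_{\FF^*}(k,T^*[p^N])=H^1_{\FF^*}(k,T^*)[p^N],$$
so this cokernel is $X/p^N$.

Lift the localization map to $\iota_N:H_k\to\TT$. It is injective modulo $\mm$, since $H_k/\mm$ embeds in $H^1(G_{k,S},\overline T)$. By compactness, a subsequence of the pairs $(\Sb_N,\iota_N)$ converges to a pair $(\Sb,\iota)$. A set of level $N$ also has every smaller level, so the last assertion holds. The cokernel of $\partial|_\Sb$ is isomorphic to $X$, because this is true modulo every $p^N$. Finally, $\iota(H_k)$ is a saturated submodule of $\ker\partial|_\Sb$ of the same rank.
\end{proof}

We fix $\Sb$ and regard $\iota$ as an inclusion. Every set $\Sigma$ below is chosen as in this lemma.

\subsection{Comparison with the Bloch--Kato Selmer group}\label{ss:compare}

Assume \textbf{H.L} and take $\FF=\FF_\can$. Let $X_\BK$ be the Pontryagin dual of $\Sel$. The module $H^1_s(k_p,T)$ is free of rank $r$, and global duality gives an exact sequence
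$$H_k\stackrel{\locs}{\longrightarrow}H^1_s(k_p,T)\longrightarrow X_\BK\longrightarrow X\longrightarrow0.$$
Consequently
\begin{equation}\label{eq:compare}
\locs\big(\Fitt(X)\wedge^rH_k\big)=\Fitt(X_\BK)\wedge^rH^1_s(k_p,T).
\end{equation}
Indeed, both sides vanish if $X$ is infinite, and otherwise $H_k$ is free of rank $r$.

\section{Selmer groups over admissible extensions and their norms}

Let $\cB=M_{2n}(\cA)$. The ring $\cB[\Delta]$ acts on $A^{2n}$, and we extend $\dagger$ to it as the adjoint for \eqref{eq:symp}. Put $\cB^\pm=\{B\in\cB:B^\dagger=\pm B\}$ and
$$\UU(\Delta)=\{u\in1+I_\Delta\cB[\Delta]:u^\dagger u=1\},\qquad \uu^j(\Delta)=\{Z\in I_\Delta^j\cB[\Delta]:Z^\dagger=-Z\}.$$
The Cayley transform $\cay(Z)=(1+Z)(1-Z)^{-1}$ is a bijection $\uu^1(\Delta)\to\UU(\Delta)$. In particular, a surjection of groups induces a surjection on $\UU$. Since $g-g^{-1}\equiv2(g-1)$ modulo $I_\Delta^2$, the group $\uu^j/\uu^{j+1}$ is generated by the elements
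\begin{equation}\label{eq:gens}
\prod_{i=1}^j(g_i-g_i^{-1})\cdot B,\qquad g_i\in\Delta,\quad B\in\cB,\quad B^\dagger=(-1)^{j+1}B.
\end{equation}

In \S\S\ref{ss:unitary}--\ref{ss:hom} we fix $N$ and a set $\Sigma$ of level $N$. All matrices there are taken modulo $p^N$, and a \emph{module} is a finite $\cA[\Delta]$-module killed by $p^N$.

\subsection{Semi-local preparation}\label{ss:unitary}

Put $L(A)=\bigoplus_{v\in S\cup\Sigma}H^1(k_v,A)$. An invertible element of $\cB[\Delta]$ acts on $L(A)$ through the summand $A^{2n}$, and as the identity at $S$.

A \emph{framed character} is a character $\psi$ as in \S\ref{ss:aux}, together with elements $t_v\in\Delta$ for $v\in S\cup\Sigma$. For a class $a$, we write $a_v$ for $t_v$ times its localization at $v$. We regard $W_\psi(A)$ as a subgroup of $L(A)$ through $a\mapsto(a_v)$. The functor $W_1$ belongs to the trivial character with all $t_v=1$.

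By Poitou--Tate duality and \eqref{eq:acyclic}, the groups $W_\psi(A)$ and $W_\psi(A^*)$ are exact annihilators for the sum of the local pairings. In particular
\begin{equation}\label{eq:count}
\#W_\psi(A)\cdot\#W_\psi(A^*)=\#L(A).
\end{equation}

A left exact functor on the finite modules over a finite ring, with finite values, is representable: this is the Pontryagin dual of the Eilenberg--Watts theorem. So there are a module $Y$ and a \emph{universal class} $a\in W_\psi(Y)$ that identifies $\Hom(Y,A)$ with $W_\psi(A)$. By \eqref{eq:inj}, the coordinates $a_1,\dots,a_{2n}$ of its $\Sigma$-component $a_\Sigma$ generate $Y$.

\begin{define}
A matrix $u\in\UU(\Delta)$ \emph{represents} $\psi$ if $W_\psi(A)=uW_1(A)$ for all modules $A$.
\end{define}

If $u$ represents $\psi$ and $\varphi:\Delta\to G$ is a homomorphism, then $\varphi(u)$ represents $\varphi\circ\psi$.

\begin{lemma}\label{lem:unitary}
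Let $J\subset I_\Delta$ be a $\dagger$-stable ideal of $\ZZ_p[\Delta]$ and let $u_0\in\UU(\Delta)$. Suppose that $W_\psi(A)=u_0W_1(A)$ whenever $JA=0$. Then $\psi$ is represented by a matrix $u\equiv u_0\bmod J$.
\end{lemma}

\begin{proof}
Put $W'=u_0W_1$. As $u_0$ is unitary, $L(A)/W'(A)$ is dual to $W'(A^*)$. It is therefore right exact in $A$, and $A^{2n}$ maps onto it by \eqref{eq:inj}.

The universal class $a\in W_\psi(Y)$ maps to zero in $(L/W')(Y/JY)$. By right exactness, it is congruent modulo $W'(Y)$ to an element of $JY^{2n}$. Since the $a_i$ generate $Y$, this element is $Ea_\Sigma$ for some $E\in J\cB[\Delta]$. Put $w=1-E$. Then $wa\in W'(Y)$, so $wW_\psi(A)\subset W'(A)$ for all $A$ by universality. Equality holds by \eqref{eq:count}.

It follows that $w^\dagger wW_\psi(A)$ is orthogonal to $W_\psi(A^*)$, so $w^\dagger w$ preserves $W_\psi$. This element lies in the finite $p$-group $1+J\cB[\Delta]$. Its square root in that group is one of its powers, so it is self-adjoint and preserves $W_\psi$. Hence $w_1=w(w^\dagger w)^{-1/2}$ is unitary and $w_1W_\psi=W'$. Take $u=w_1^{-1}u_0$.
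\end{proof}

\subsection{Choosing the ramified primes}\label{ss:prime}

Let $C$ be a cyclic group of order $p^N$, and write a generator as $1+x$ in its group ring. Then $(\ZZ/p^N)[C]/(x^2)=(\ZZ/p^N)[x]/(x^2)$, and $x^\dagger=-x$ in this ring.

\begin{prop}\label{prop:step}
Let $\psi$ be a framed character onto $\Delta$, and let $E\in\cB[\Delta]$ satisfy $E^\dagger=E$. There is a framed character $\psi'$ onto $\Delta\times C$, lifting $\psi$, such that
$$W_{\psi'}(A)=(1+xE)W_\psi(A)\qquad\text{whenever }x^2A=0.$$
\end{prop}

\begin{proof}
Let $a\in W_\psi(Y)$ be the universal class, and let $F$ be the compositum of $F_N$ and the fixed field of $\psi$. We have $\Gal(F/k)=\Gal(F_N/k)\times\Delta$, because $\Delta$ is generated by inertia groups at primes of $\PP$. We use the same letter for a class and a cocycle that represents it.

\emph{Step 1: a product of commutators.} The group $a(G_F)\subset Y$ is $G_k$-stable, so it is a submodule. If $A$ were a simple quotient of $Y/a(G_F)$, the image of $a$ would be a nonzero class in $H^1(\Gal(F/k),A)$. This group vanishes by \textbf{H.3} and \eqref{eq:acyclic}. Hence $a(G_F)=Y$.

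For $b\in W_\psi(Y^*)$, write $\langle Ea,b\rangle_\Sigma=\sum_{i,j}\langle D_{ji}a_i,b_j\rangle$, where the matrix $D$ over $\cA[\Delta]$ is obtained from $E$ by \eqref{eq:symp}. The condition $E^\dagger=E$ means that $D_{ij}^\dagger=-D_{ji}$. Choose $\sigma_{ij},\tau_j\in G_F$ with
$$a(\sigma_{ij})=\tfrac12D_{ji}a_i,\qquad a(\tau_j)=a_j.$$
By universality, the same identities hold with $b$ in place of $a$. Therefore
\begin{equation}\label{eq:comm}
\langle Ea,b\rangle_\Sigma=\sum_{i,j}\big(\langle a(\sigma_{ij}),b(\tau_j)\rangle-\langle a(\tau_j),b(\sigma_{ij})\rangle\big).
\end{equation}
Put $\delta=\prod_{i,j}[\sigma_{ij},\tau_j]$.

Let $W^0$ be the group of $b\in W_\psi(Y^*)$ with $\langle a_v,b_v\rangle=0$ for every $v\in S\cup\Sigma$. For such $b$, all local invariants of $a\cup b\in H^2(k,\mu_{p^N})$ vanish. So we can choose a cochain $\epsilon_b$ with $\dd\epsilon_b=a\cup b$. On $G_F$ it satisfies $\epsilon_b(\sigma\tau)=\epsilon_b(\sigma)+\epsilon_b(\tau)-\langle a(\sigma),b(\tau)\rangle$. From \eqref{eq:comm} we get
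\begin{equation}\label{eq:eps}
a(\delta\gamma)=a(\gamma),\qquad b(\delta\gamma)=b(\gamma),\qquad\epsilon_b(\delta\gamma)=\epsilon_b(\gamma)-\langle Ea,b\rangle_\Sigma.
\end{equation}

\emph{Step 2: the prime.} Let $F'\supset F$ be a finite Galois extension of $k$ through which $a$ and all $b,\epsilon_b$ with $b\in W^0$ factor. Let $S'$ consist of $S\cup\Sigma$ and the primes ramified in $F'$. Enlarge $F'$, without adding ramification outside $S'$, so that it splits every class in $H^1(G_{k,S'},\mu_{p^N})$. Choose a new prime $q\in\PP$ outside $S'$ with Frobenius $\delta\gamma$ in $\Gal(F'/k)$. Then $\mathbf Nq\equiv1\bmod p^N$.

A class in $H^1(G_{k,S'},\mu_{p^N})$ restricts to a homomorphism on $G_{k(\mu_{p^N})}$, which kills both $\delta$ and $\gamma$. So the class vanishes at $q$. By global duality there is a character $\eta:G_k\to\ZZ/p^N$ of order $p^N$ that is totally ramified at $q$, unramified elsewhere, and trivial at $S'$. Scale it so that
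$$\inv_q(\eta\cup\theta)=-\theta(\mathrm{Fr}_q)$$
for all unramified $\theta\in H^1(k_q,\mu_{p^N})$. Put $\psi'=\psi\cdot(1+x)^\eta$, with framing $t_v(1+x)^{s_v}$ for elements $s_v\in\ZZ/p^N$ still to be chosen.

\emph{Step 3: reciprocity.} Put $\widetilde Y=Y[x]/(x^2)$. Apply Lemma~\ref{lem:unitary} to $\psi$ with $J=I_\Delta$, and then to $\psi'$ with $J=(x)$. It shows that $a$ lifts to a cocycle $a+xa'$ with class in $W_{\psi'}(\widetilde Y)$. The cocycle condition says $\dd a'=-\eta\cup a$. Hence, for $b\in W^0$,
$$\Xi=a'\cup b-\eta\cup\epsilon_b$$
is a $2$-cocycle with values in $\mu_{p^N}$. We compute its local invariants.

At $v\in S'$ we have $\eta=0$, so $a'$ is locally a cocycle and $\Xi=a'\cup b$. The invariant is $\langle a'_v,b_v\rangle$ for $v\in S\cup\Sigma$. At the other places of $S'$ it is zero, because both classes are unramified or the local cohomology vanishes. Outside $S'\cup\{q\}$ all the cochains are unramified, and the invariant is again zero.

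For the invariant at $q$, put $b_0=(\gamma-1)^{-1}b(\gamma)$ and $\theta=\epsilon_b+a\cup b_0$. By \eqref{eq:eps} we have $b=\dd b_0$ on both $G_{k_q}$ and $\overline{\langle\gamma\rangle}$. So $\theta$ is a homomorphism on each of these groups. It vanishes on the second, and then \eqref{eq:eps} gives $\theta(\mathrm{Fr}_q)=-\langle Ea,b\rangle_\Sigma$. On $G_{k_q}$ we have $\Xi=-\eta\cup\theta-\dd(a'\cup b_0)$, so $\inv_q\Xi=-\langle Ea,b\rangle_\Sigma$. The invariants sum to zero, and we obtain
\begin{equation}\label{eq:recip}
\sum_{v\in S\cup\Sigma}\langle a'_v,b_v\rangle=\langle Ea,b\rangle_\Sigma\qquad(b\in W^0).
\end{equation}

\emph{Step 4: the framing.} The ring $\ZZ/p^N$ is self-injective, and $W^0$ is the common kernel of the linear forms $b\mapsto\langle a_v,b_v\rangle$. By \eqref{eq:recip} we can therefore choose the $s_v$ so that
$$\sum_{v\in S\cup\Sigma}\langle a'_v+s_va_v,b_v\rangle=\langle Ea,b\rangle_\Sigma\qquad\text{for all }b\in W_\psi(Y^*).$$
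This says that $(a'_v+s_va_v)_v-Ea_\Sigma$ lies in $W_\psi(Y)$. The framed localization of $a+xa'$ is $(a_v+x(a'_v+s_va_v))_v$, and $xW_\psi(Y)\subset W_{\psi'}(\widetilde Y)$. Hence $(1+xE)a\in W_{\psi'}(\widetilde Y)$.

If $x^2A=0$, every homomorphism $Y\to A$ extends to $\widetilde Y$. So $(1+xE)W_\psi(A)\subset W_{\psi'}(A)$, and equality follows from \eqref{eq:count}.
\end{proof}

Write $1+x_1,\dots,1+x_s$ for the standard generators of $C^s$.

\begin{cor}\label{cor:multi}
For every $Z^\circ\in\uu^1(C^s)$ there is a framed character onto $C^s$ represented by $\cay(Z)$, where $Z\equiv Z^\circ$ modulo $(x_1^2,\dots,x_s^2)$.
\end{cor}

\begin{proof}
We use induction on $s$, the case $s=0$ being trivial. Let $\psi$ and $Z_1$ be a solution for $Z^\circ|_{x_s=0}$, and put $Z_2=Z_1+Z^\circ-Z^\circ|_{x_s=0}$. Then
$$\cay(Z_2)\equiv(1+x_sE)\cay(Z_1)\bmod x_s^2$$
for some $E\in\cB[C^{s-1}]$, and unitarity gives $E^\dagger=E$. Apply Proposition~\ref{prop:step}, and then Lemma~\ref{lem:unitary} with $J=(x_s^2)$ and $u_0=\cay(Z_2)$.
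\end{proof}

\subsection{Choosing the homomorphism to $G$}\label{ss:hom}

Corollary~\ref{cor:multi} says nothing about monomials that are not squarefree. We now show that the squarefree ones are enough.

\begin{prop}\label{prop:real}
Let $G\ne1$ be a finite abelian group killed by $p^N$. Every $u\in\UU(G)$ represents a framed character onto $G$.
\end{prop}

\begin{proof}
Let $\xi$ run over the nontrivial complex characters of the finite additive group $\uu^1(G)$. Let $j(\xi)$ be the largest $j$ such that $\xi$ is nontrivial on $\uu^j(G)$. By \eqref{eq:gens} we can choose $g_{\xi,i}\in G$ and $B_\xi\in\cB$ with
$$\zeta_\xi=\xi\Big(\prod_{i=1}^{j(\xi)}(g_{\xi,i}-g_{\xi,i}^{-1})\cdot B_\xi\Big)\ne1.$$
Let $m$ be a large integer. Let $\Delta$ be a power of $C$ with generators $\sigma_{\xi,i,l}=1+x_{\xi,i,l}$, for $1\le i\le j(\xi)$ and $1\le l\le m$. Apply Corollary~\ref{cor:multi} to
$$Z^\circ=\sum_\xi\sum_{l=1}^m\ \prod_{i=1}^{j(\xi)}(\sigma_{\xi,i,l}-\sigma_{\xi,i,l}^{-1})\cdot B_\xi,$$
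and let $\psi$ and $Z$ be the result. Choose $\varphi\in\Hom(\Delta,G)$ uniformly at random. We claim that $\varphi(Z)$ becomes equidistributed in $\uu^1(G)$ as $m\to\infty$.

Fix $\xi$ and omit it from the subscripts. For $s\in(\ZZ/p^N)^m$, let $\varphi_{i,s}$ send $\sigma_{i,l}$ to $g_i^{s_l}$ for each $l$, and all other generators to $1$. For a function $f$ of $\varphi$, put $D_{i,s}f(\varphi)=f(\varphi\varphi_{i,s})-f(\varphi)$. If $\sigma\in\Delta$ has exponent $e_{i,l}$ at $\sigma_{i,l}$, then modulo $I_G^{j+1}$ we have
$$D_{1,s_1}\cdots D_{j,s_j}\,\varphi(\sigma)=\varphi(\sigma)\prod_{i=1}^j(\varphi_{i,s_i}(\sigma)-1)\equiv\prod_{i=1}^j\Big(\sum_le_{i,l}s_{i,l}\Big)(g_i-1).$$
The linear form $\sigma\mapsto e_{1,l_1}\cdots e_{j,l_j}$ on the group ring extracts the coefficient of the squarefree monomial $x_{1,l_1}\cdots x_{j,l_j}$. So it takes the same value on $Z$ and on $Z^\circ$. This value is $2^jB$ if $l_1=\dots=l_j$, and zero otherwise. Hence
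$$D_{1,s_1}\cdots D_{j,s_j}\,\varphi(Z)\equiv\Big(\sum_ls_{1,l}\cdots s_{j,l}\Big)\prod_{i=1}^j(g_i-g_i^{-1})\cdot B\pmod{\uu^{j+1}(G)}.$$

For a complex function $f$, the Cauchy--Schwarz inequality gives
$$|\mathbb E_\varphi f(\varphi)|^2\le\mathbb E_\varphi|\mathbb E_sf(\varphi\varphi_{i,s})|^2=\mathbb E_s\mathbb E_\varphi\, f(\varphi\varphi_{i,s})\overline{f(\varphi)}.$$
Applying this for $i=1,\dots,j$ in turn, we find
$$|\mathbb E_\varphi\,\xi(\varphi(Z))|^{2^j}\le\big(\mathbb E_{t_1,\dots,t_j\in\ZZ/p^N}\,\zeta^{t_1\cdots t_j}\big)^m.$$
The average on the right is the probability that $\zeta^{t_2\cdots t_j}=1$. It is less than $1$ and independent of $m$. So every nontrivial Fourier coefficient tends to zero, which proves the claim.

The probability that $\varphi$ is surjective tends to $1$. For large $m$ there is thus a surjective $\varphi$ with $\cay(\varphi(Z))=u$, and $u$ represents $\varphi\circ\psi$.
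\end{proof}

\subsection{Norms of classes of rank $r$}

We return to matrices over $\ZZ_p$. For $u\in\UU(G)$ put
$$M_u=\partial\circ u:\ \Sb[G]\longrightarrow Q[G].$$
Let $\mathcal Z(u)$ be the module of those $c\in\wedge^r_{\oo[G]}\Sb[G]$ that are killed by contraction with $y\circ M_u$ for all $y\in\Hom(Q,\oo)$. Put
$$\NN(u)=\{c(1):c\in\mathcal Z(u)\}\subset\wedge^rH_k.$$

\begin{prop}\label{prop:transfer}
Let $G\ne1$, $u\in\UU(G)$ and $t\ge1$. There are infinitely many admissible $K$ with group $G$ such that $\NN_K\subset\NN(u)+p^t\wedge^rH_k$.
\end{prop}

\begin{proof}
The module $\mathcal Z(u)$ is defined by finitely many $\oo$-linear equations. Choose $N\ge t$ such that $p^N$ kills $G$, and such that every solution modulo $p^N$ is congruent modulo $p^t$ to an exact solution. Let $\psi$ be given by Proposition~\ref{prop:real}, and let $K$ be its fixed field. By Shapiro's lemma, $H_K$ maps to
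$$W_\psi\big((T/p^N)[G]\big)=u\cdot W_1(T/p^N)[G].$$
The matrix $u$ and the framing preserve the local conditions at $S$, and the classes of $H_K$ are unramified at $\Sigma$. Applying $u^{-1}$ and Lemma~\ref{lem:model}, we obtain an $\oo[G]$-linear map $\rho:H_K\to\Sb[G]/p^N$ with $M_u\rho=0$. It satisfies $\rho\circ\res=N_G\,\iota$, since $u$ and the framing are trivial modulo $I_G$.

As $H_K$ is $\oo$-free, $\rho$ lifts to an $\oo[G]$-linear map $\tilde\rho:H_K\to\Sb[G]$. Write $\tilde\rho\circ\res=N_G\,\rho_0$. Then $\rho_0\equiv\iota\bmod p^N$, and the augmentation of $\tilde\rho$ is $\rho_0\circ\Cor$.

Let $c_K\in\wedge_0^rH_K$ and put $c=(\wedge^r\tilde\rho)(c_K)$. By the definition of Rubin's lattice, $c$ is integral and its contractions with the forms $y\circ M_u$ are divisible by $p^N$. Moreover $c(1)\equiv\Cor^r(c_K)\bmod p^N$. This proves the inclusion. Removing the primes ramified in $K$ from $\PP$ and repeating the argument gives infinitely many fields.
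\end{proof}

\section{Applications}\label{sec:app}

\subsection{Applications over a single extension}

We assume \textbf{H.O} in this subsection. By Wedderburn's theorem and Nakayama's lemma, $\cB\to\End_\oo(\TT)$ is then surjective.

We use the following standard fact. Let $\mathcal C$ be a $\ZZ_p$-algebra with involution, and let $\mathcal C\to\End_L(\VV)$ be a surjection, where $\VV$ is a finite-dimensional vector space over a field $L$. Then:
\begin{itemize}
\item[($*$)] There is a nondegenerate hermitian or skew-hermitian form on $\VV$, relative to an automorphism of $L$ of order at most $2$, such that every self-adjoint (resp.\ skew-adjoint) endomorphism is the image of an element with $B^\dagger=B$ (resp.\ $B^\dagger=-B$).
\end{itemize}
Indeed, if the kernel is $\dagger$-stable, the involution descends and is the adjoint for such a form \cite[Theorem 4.2]{kmrt}. Otherwise the kernel and its conjugate are comaximal. Each eigenspace of $\dagger$ then maps onto $\End_L(\VV)$, and any form will do.

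The first lemma turns information at the nontrivial characters into divisibility at the trivial one.

\begin{lemma}\label{lem:sum}
Let $\DD\subset\Sb$ be a direct summand and let $u_0\in\UU(G)$. Suppose that for every character $\chi\ne1$ of $G$, the map $M_{u_0}(\chi)$ is not injective on $\DD\otimes\Phi(\chi)$. Then there is $u\in\UU(G)$ such that the image of $\NN(u)$ in $\wedge^r(\Sb/\DD)$ is divisible by $|G|$.
\end{lemma}

\begin{proof}
We have $\cB[G]\otimes\QQ_p=\prod_\chi\cB\otimes\QQ_p(\chi)$, where $\chi$ runs over representatives of the Galois conjugacy classes. These classes are the same over $\Phi$ and over $\QQ_p$. Fix $\chi\ne1$, and put $L=\Phi(\chi)$ and $\VV=\TT\otimes L$. The $\chi$-factor maps onto $\End_L(\VV)$. Choose a form as in ($*$). Since $\dagger$ inverts the values of $\chi$ and $p$ is odd, we may take the automorphism of $L$ to be nontrivial.

Let $e$ be the dimension of the cokernel of $M_{u_0}(\chi)$. Its kernel $\VV_1\subset\Sb\otimes L$ has dimension $e+r$. The linear forms $y\circ\partial u_0(\chi)$ on $\VV$, with $y$ in the dual of the cokernel, are represented by a subspace $\VV_2\subset\VV$ of dimension $e$. Choose a primitive vector $x\in\DD\otimes\oo_L$ lying in $\VV_1$. As $r\ge1$, there is $x'\in\VV_1\setminus\VV_2$ with $x'\equiv x\bmod|G|$.

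Some sesquilinear form on $\VV/Lx'$ has rank $e$ on $\VV_1\times\VV_2$. The hermitian forms, and also the skew-hermitian ones, are Zariski dense among all sesquilinear forms, because the automorphism of $L$ is nontrivial. So there is a skew-adjoint endomorphism $Z_\chi$ with $Z_\chi x'=0$, such that $\partial u_0(\chi)Z_\chi$ maps $\VV_1$ onto the cokernel. Lift $Z_\chi$ to a skew element of the $\chi$-factor.

For large $t$, put $u=u_0\cay(p^t\sum_{\chi\ne1}Z_\chi)\in\UU(G)$. Then
$$M_u(\chi)=M_{u_0}(\chi)+2p^t\,\partial u_0(\chi)Z_\chi+O(p^{2t})$$
is surjective over $L$, and it kills $x'$.

Let $c\in\mathcal Z(u)$. Then $c(\chi)$ lies in the top exterior power of the $r$-dimensional space $\ker M_u(\chi)$. So $c(\chi)=x'\wedge c'$ with $c'$ integral, and the image of $c(\chi)$ in $\wedge^r(\Sb/\DD)\otimes\oo_L$ is divisible by $|G|$. By conjugation this holds for every $\chi\ne1$. The sum of $c(\chi)$ over all characters is divisible by $|G|$, so the image of $c(1)$ is too.
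\end{proof}

\begin{lemma}\label{lem:triang}
Suppose that $X$ has finite length $\ell$ and that $|G|\le p^\ell$. There are a complement $\DD$ of $H_k$ in $\Sb$ and a matrix $u_0\in\UU(G)$ such that $\det(M_{u_0}|_{\DD[G]})\in\oo N_G$.
\end{lemma}

\begin{proof}
Choose a form $(\ ,\ )$ on $\overline\TT=\TT/p$ as in ($*$), linear in the first variable. For $y\in\Hom(Q,\oo)$, define $y^\sharp\in\overline\TT$ by $y\partial\equiv(\ \cdot\ ,y^\sharp)\bmod p$.

We first construct $x_1,\dots,x_h\in\Sb$ and a basis $y_1,\dots,y_h$ of $\Hom(Q,\oo)$ such that:
\begin{itemize}
\item[(a)] $y_i\partial x_j=0$ for $i>j$, and $y_j\partial x_j=p^{a_j}$ generates $y_j\partial(\Sb)$;
\item[(b)] for each $j$, the vectors $x_1,\dots,x_j,y_j^\sharp,\dots,y_h^\sharp$ are independent in $\overline\TT$.
\end{itemize}
Start with $R_1=\Hom(Q,\oo)$. Suppose that $x_1,\dots,x_{j-1}$ and a summand $R_j$ of rank $h-j+1$ have been chosen. Let $p^{a_j}$ generate the ideal spanned by $R_j\partial(\Sb)$, which is nonzero as $X$ is finite. The vectors $x$ with $R_j\partial x\subset p^{a_j+1}\oo$ form a proper subspace of $\Sb/p$. So do the vectors of $\Sb/p$ in the span of $x_1,\dots,x_{j-1}$ and $R_j^\sharp$, because this span has dimension $h<h+r$. Choose $x_j$ outside both subspaces. Choose $y_j\in R_j$ with $y_j\partial x_j=p^{a_j}$, and put $R_{j+1}=\{y\in R_j:y\partial x_j=0\}$. This gives (a) and (b).

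Let $\DD$ be the span of the $x_j$. By (a), $\partial\DD=\partial\Sb$ and $\sum a_j=\ell$. In particular $\Sb=\DD\oplus H_k$.

We claim that the map $B\mapsto(y_i\partial Bx_j)_{i\ge j}$, with values in $\oo^{h(h+1)/2}$, is surjective on each of $\cB^+$ and $\cB^-$. It suffices to check this modulo $p$. Given $i\ge j$, let $f$ and $f'$ be linear forms dual to $x_j$ and $y_i^\sharp$ in the family (b). For $\alpha\in\mathbb F$, consider the two sesquilinear forms
$$(v,w)\longmapsto\alpha f(v)\overline{f'(w)}\pm\bar\alpha f'(v)\overline{f(w)}.$$
By ($*$), one equals $(Bv,w)$ with $B\in\cB^+$, and the other does so with $B\in\cB^-$. For either $B$, the columns of index less than $j$ vanish. Column $j$ has $\alpha$ in row $i$ and zero in its other rows. The claim follows by descending induction on $j$.

Consequently the entries $y_iM_ux_j$ with $i\ge j$ can be made equal to arbitrary lifts to $\oo[G]$ of the $y_i\partial x_j$. Indeed, suppose they are correct modulo $I_G^t$. Replacing $u$ by $u\cay(Z)$, with $Z\in\uu^t(G)$, changes them by $2y_i\partial Zx_j$ modulo $I_G^{t+1}$. By the claim, a sum of elements \eqref{eq:gens} removes the error modulo $I_G^{t+1}$. The process converges, because $I_G^t$ tends to zero $p$-adically.

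Choose subgroups $G=G_0\supset\dots\supset G_h=1$ with $[G_{j-1}:G_j]=p^{b_j}$ and $b_j\le a_j$. Let $\nu_j$ be the sum of a set of representatives of $G_{j-1}/G_j$, so that $\prod_j\nu_j=N_G$. Choose $u_0$ with $y_iM_{u_0}x_j=0$ for $i>j$ and $y_jM_{u_0}x_j=p^{a_j-b_j}\nu_j$.
\end{proof}

\begin{thm}\label{thm:single}
Assume \textup{\textbf{H.O}}, and let $G\ne1$ be a finite abelian $p$-group.
\begin{itemize}
\item[(i)] If $X$ is finite, then $\NN_K=(\Fitt(X)+|G|\oo)\wedge^rH_k$ for infinitely many admissible $K$ with group $G$.
\item[(ii)] Let $x\in H_k$ be primitive. For infinitely many admissible $K$ with group $G$, the image of $\NN_K$ in $\wedge^r(H_k/\oo x)$ is divisible by $|G|$.
\end{itemize}
Whether or not $X$ is finite, the intersection of the $\NN_K$ over all admissible $K$ with group $G$ is $(\Fitt(X)+|G|\oo)\wedge^rH_k$.
\end{thm}

\begin{proof}
(i) Let $\ell$ be the length of $X$. If $|G|\le p^\ell$, Lemmas~\ref{lem:triang} and~\ref{lem:sum} give $u$ with $\NN(u)\subset|G|\wedge^rH_k$. If $|G|>p^\ell$, apply this to a quotient of order $p^\ell$ and lift the matrix to $u\in\UU(G)$. Then $\NN(u)\subset p^\ell\wedge^rH_k$. In both cases we conclude by Propositions~\ref{prop:transfer} and~\ref{prop:lower}.

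(ii) Apply Lemma~\ref{lem:sum} with $\DD=\oo x$ and $u_0=1$, and then Proposition~\ref{prop:transfer}.

The last assertion follows from (i) if $X$ is finite. Otherwise $\rk H_k>r$, and it follows from (ii) as $x$ runs through a basis of $H_k$.
\end{proof}

\subsection{Applications over families of extensions}

We now drop \textbf{H.O}. By \textbf{H.1}, the image of $\cB$ still spans $\End_\oo(\TT)$ over $\oo$. The next lemma supplies a substitute for Kolyvagin's derivative modulo $p^N$ on groups of exponent $p$.

\begin{lemma}\label{lem:deriv}
For every $N$ and each sign, there are an elementary abelian $p$-group $G$ and elements $\beta\in I_G$ and $\theta\in\ZZ_p[G]$ with $\beta^\dagger=\pm\beta$ and $\beta\theta\equiv N_G\bmod p^N$.
\end{lemma}

\begin{proof}
For the plus sign, take $|G|\ge p^N$, $\beta=N_G-|G|$ and $\theta=1$.

For the minus sign, let $G$ have basis $g_1,\dots,g_m$, where $m\ge N(p-1)$ and $m+1$ is a power of $p$. Put $\beta=\sum_i(g_i-g_i^{-1})$. It is enough to show that $N_G\in(\beta,p^N)$ in $\ZZ_p[\zeta][G]$, where $\zeta$ is a primitive $p$th root of unity. Put $\lambda=\zeta-1$ and $x_i=g_i-1$, and let $s_j$ be the $j$th elementary symmetric function of the $x_i$. Then
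$$N_G=\omega\sum_{j=0}^m(-\lambda)^{m-j}s_j,\qquad\text{where }\omega=\prod_{i=1}^m\prod_{t=2}^{p-1}(g_i-\zeta^t).$$
Work modulo the annihilator of $\omega$. There $x_i^2=\lambda x_i$, so $\beta=(1+\zeta^{-1})s_1$ and
$$s_1s_j=(j+1)s_{j+1}+j\lambda s_j.$$
By induction, $js_j\in(\beta)$ for all $j\ge1$. If $p^v$ divides $j$ and $1\le j\le m$, then $m-j\ge p^v-1\ge v(p-1)$. So $j$ divides $\lambda^{m-j}$, and every term with $j\ge1$ lies in $(\beta)$. The remaining term is divisible by $p^N$.
\end{proof}

\begin{thm}\label{thm:family}
Let $\mathcal G$ be an infinite set of isomorphism classes of finite abelian $p$-groups. The intersection of the $\NN_K$, over all admissible $K$ with group in $\mathcal G$, is $\Fitt(X)\wedge^rH_k$.
\end{thm}

\begin{proof}
One inclusion is Proposition~\ref{prop:lower}. Let $c_0$ lie in the intersection. It suffices to show that $c_0\in\Fitt(X)\wedge^r\Sb$. By Proposition~\ref{prop:transfer},
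\begin{equation}\label{eq:all}
c_0\in\NN(u)\quad\text{for all }u\in\UU(G)
\end{equation}
whenever $G\in\mathcal G$, and hence whenever $G$ is a quotient of a group in $\mathcal G$. Either the ranks or the exponents of the groups in $\mathcal G$ are unbounded. So \eqref{eq:all} holds for all elementary abelian $p$-groups, or for all cyclic $p$-groups.

\emph{Elementary abelian groups.} Fix $N$, and put $R=(\oo/p^N)[\varepsilon_1,\dots,\varepsilon_h]/(\varepsilon_1^2,\dots,\varepsilon_h^2)$. In a suitable basis of $Q$, the components of $\partial|_\Sb$ are $\alpha_1f_1,\dots,\alpha_hf_h$, where the $f_i$ are linear forms on $\Sb$ and $\Fitt(X)=(\alpha_1\cdots\alpha_h)$. Let $f_0$ be any linear form on $\Sb$. Let $M:\Sb\otimes R\to Q\otimes R$ have components
$$\alpha_if_i-\varepsilon_if_{i-1}\qquad(1\le i\le h).$$
Since $\Sb$ is a summand of $\TT$ and $\partial:\TT\to Q$ is onto, $M=\partial\cay(Z)|_\Sb$ for some $Z\in\End(\TT)\otimes R$ without constant term. Write $Z=\sum_l\omega_lB_l$. Here each $B_l$ lies in $\cB^+$ or $\cB^-$, and each $\omega_l$ is a scalar multiple of a nonconstant monomial, so $\omega_l^2=0$.

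For each $l$, choose $G_l,\beta_l,\theta_l$ as in Lemma~\ref{lem:deriv}, with $\beta_lB_l$ skew. Define an $\oo$-linear map $\Theta_l:\oo[G_l]\to R$ by
$$\Theta_l(f)=f(1)+\omega_l\cdot(\text{coefficient of the identity in }\theta_lf).$$
Then $\Theta_l(\beta_lf)=\omega_lf(1)=\omega_l\Theta_l(f)$. Put $G=\prod_lG_l$, and let $\Theta:\oo[G]\to R$ be the product of the $\Theta_l$. It lifts the augmentation and satisfies $\Theta(\beta_lf)=\omega_l\Theta(f)$. So for $u=\cay(\sum_l\beta_lB_l)\in\UU(G)$ we have $\Theta\circ M_u=M\circ\Theta$.

By \eqref{eq:all}, there is $c\in\mathcal Z(u)$ with $c(1)=c_0$. Contract $c$ with any $r-1$ linear forms on $\Sb$, and apply $\Theta$. We get a vector $w\in\ker M$ whose constant term $w_0$ is the same contraction of $c_0$. The equations $\alpha_if_i(w)=\varepsilon_if_{i-1}(w)$ give
$$\alpha_1\cdots\alpha_h\,f_h(w)=\varepsilon_1\cdots\varepsilon_h\,f_0(w_0).$$
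Hence every coordinate of $c_0$ lies in $\Fitt(X)+p^N\oo$. Now let $N$ tend to infinity.

\emph{Cyclic groups.} Write $\oo[[\ZZ_p]]=\oo[[z]]$, where $z=g-g^{-1}$ for a topological generator $g$. Let $B_1,\dots,B_s$ be the union of $\ZZ_p$-bases of $\cB^+$ and $\cB^-$. Put $e_l=1$ if $B_l\in\cB^+$ and $e_l=2$ otherwise. For polynomials $f_l\in\ZZ_p[z^2]$, the matrix $Z=\sum_lf_lz^{e_l}B_l$ is skew. Put $u=\cay(Z)$. By \eqref{eq:all} and compactness, there is $c\in\wedge^r\Sb[[z]]$ with constant term $c_0$ that is killed by contraction with all $y\circ M_u$.

Suppose that $X$ is infinite. Choose $y\ne0$ with $y\partial|_\Sb=0$, and take $Z=z^{e_l}B_l$. The coefficient of $z^{e_l}$ shows that contraction with $y\partial B_l$ kills $c_0$. These forms span $\Hom(\TT,\Phi)$, so $c_0=0$.

Suppose that $X$ is finite. Surjectivity of $M_u$ over $\mathbb F(z)$ is a nonempty Zariski open condition on the reductions of the $f_l$. As $\mathbb F_p[z^2]$ is infinite, we can choose the $f_l$ so that it holds. Now replace $f_l$ by $f_l+pt_l$. For each value $z_0\in\overline\Phi^\times$, the map $t\mapsto Z(z_0)$ is an affine surjection from $\overline\Phi^s$ to $\End(\TT\otimes\overline\Phi)$. The $h\times(h+r)$ matrices of rank less than $h$ have codimension $r+1$. So the pairs $(z_0,t)$ for which $1\pm Z(z_0)$ are invertible and $M_u(z_0)$ is not surjective form a variety of dimension at most $s-r<s$. Choose $t\in\ZZ_p^s$ outside its projection.

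The maximal minors of $M_u$ are now not all zero modulo $\mm$. They have no common zero in the punctured open unit disc, and none at $z=0$ because $X$ is finite. So they are coprime in the factorial ring $\oo[[z]]$. The vector $c$ is proportional to the vector of these minors, hence is an $\oo[[z]]$-multiple of it. Setting $z=0$ gives $c_0\in\Fitt(X)\wedge^r\Sb$.
\end{proof}

\subsection{Bloch--Kato Selmer groups}\label{ss:BK}

Assume \textbf{H.L} and take $\FF=\FF_\can$.

\begin{proof}[Proof of Theorem A]
Theorem~\ref{thm:family} gives $c_k\in\Fitt(X)\wedge^rH_k$. Now apply \eqref{eq:compare}.
\end{proof}

\begin{proof}[Proof of Theorem B]
If $X$ is finite, all assertions follow from Theorem~\ref{thm:single}(i), Proposition~\ref{prop:lower} and \eqref{eq:compare}. If $X$ is infinite, then $\rk H_k>r$, so $\locs$ kills a primitive vector $x\in H_k$. Theorem~\ref{thm:single}(ii) gives infinitely many $K$ with $\locs(\NN_K)\subset|G|\wedge^rH^1_s(k_p,T)$.
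\end{proof}

\begin{cor}\label{cor:equiv}
Assume \textup{\textbf{H.O}}. Let $c_k\in\wedge^rH_k$, and suppose that $\wedge^rH^1_s(k_p,T)/\oo\cdot\locs(c_k)$ has finite length $m$. Fix any abelian group $G$ of order $p^{m+1}$. The following are equivalent:
\begin{itemize}
\item[(i)] the inequality \eqref{eq:bound} holds;
\item[(ii)] $c_k\in\NN_K$ for every admissible $K$;
\item[(iii)] $c_k\in\NN_K$ for every admissible $K$ with group $G$.
\end{itemize}
\end{cor}

\begin{proof}
If (i) holds, then $X_\BK$ is finite and $\locs$ is injective on $\wedge^rH_k$. So $c_k\in\Fitt(X)\wedge^rH_k$ by \eqref{eq:compare}, and (ii) follows from Proposition~\ref{prop:lower}. Clearly (ii) implies (iii), and (iii) implies (i) by Theorem B.
\end{proof}

In \cite[Theorem B]{buy}, the finiteness of the Selmer group of a motive with nonzero $L$-value is deduced from Perrin-Riou's conjectures. These supply an Euler system with $\locs(c_k)\ne0$, whose existence remains conjectural. Under our hypotheses, Corollary~\ref{cor:equiv} shows that all one needs from it is the initial term and condition (iii), for instance with $G=(\ZZ/p)^{m+1}$.

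\begin{rem}\label{rem:U}
Hypothesis \textbf{H.U} is necessary for Euler systems of exponent $p$. Suppose that it fails and that $\Phi/\QQ_p$ is unramified. Then $p\mid P_q(1)$ for every $q\notin S$ with $\mathbf Nq\equiv1\bmod p$. Let $c_k\in\wedge^rH_k$ be arbitrary. If $K$ is a compositum of $s$ extensions of degree $p$, the $i$th ramified exactly at $q_i\notin S$, with the $q_i$ distinct, put
$$c_K=p^{-sr}\prod_{i=1}^sP_{q_i}(1)\cdot\res(c_k).$$
These classes lie in Rubin's lattices, as in the proof of Proposition~\ref{prop:lower}, and they satisfy all the Euler system relations. If $X_\BK$ is finite and $X\ne0$, a generator $c_k$ of $\wedge^rH_k$ violates \eqref{eq:bound}, by \eqref{eq:compare}.
\end{rem}

\begin{rem}\label{rem:O}
The index formula in Theorem B needs a restriction on $\oo$. Suppose that $p\in\mm^p$, $X\cong\mathbb F^p$ and $|G|=p$. In the proof of Proposition~\ref{prop:lower}, a minimal matrix for $C_K$ has $p$ rows, and its entries lie in the maximal ideal of $\oo[G]$. The $p$th power of that ideal is contained in $\mm\oo[G]$, so the vector of minors is divisible by a uniformizer. Hence $\NN_K\supset\mm^{p-1}\wedge^rH_k$ for every admissible $K$ with group $G$, whereas $\Fitt(X)+|G|\oo=\mm^p$.
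\end{rem}

\end{document}
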